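\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem*{StatementA}{Statement A}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Parametric argument principle]{Attached analytic discs and
parametric argument principle: a counterexample and a short proof
of a corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{A3} Agranovsky stated a parametric argument principle: a
real-analytic family of analytic discs which is homologically
degenerate on the boundary, and homologically nontrivial in the
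parameter, has degenerate complex rank. We show that this statement is
false, so that it has no proof at full strength. The counterexample is
a nonholomorphic polynomial $(P(z)+\overline z)^\ell$ which extends
holomorphically from each curve of a real-analytic family of nearly
circular Jordan curves surrounding no common point. With real homology
coefficients, the missing hypothesis is continuity of the phase of the
Jacobian. Under this hypothesis we prove the principle, for $C^1$
families, by one cup product and the mean value theorem.
\end{abstract}
\maketitle

\section{Introduction}

This article deals with three related questions:
\begin{itemize}
\item Is the parametric argument principle of \cite{A3} valid, and how
simply can it be proved?
\item What does a family of attached analytic discs say about complex
tangents of a real manifold?
\item Does holomorphic extendibility from a real-analytic family of
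Jordan curves force a function to be holomorphic?
\end{itemize}

\noindent{\it Motivation.}
The last question is known as the strip-problem. Positive answers for
families of circles are due to Agranovsky and Globevnik \cite{AG},
Ehrenpreis \cite{E} and Tumanov \cite{T1}, \cite{T2}, and for translates
of a symmetric curve to Globevnik \cite{G}. A positive answer for
general real-analytic families was stated in \cite{A2}. In \cite{A3},
and later in \cite{A4}, it was presented as one of many consequences of
the parametric argument principle.

Our aim was a simpler proof of that principle at full strength.
{\bf This aim cannot be reached, because the principle is false as
stated}, already for surfaces in $\C^2$. We prove this, and we give a
short proof of a corrected theorem. There are three steps.

\medskip
\noindent{\it Step 1. From homology to winding numbers.}
The two homological hypotheses force every continuous circle-valued
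function on the manifold to have winding number zero along the boundary
of each disc.

\medskip
\noindent{\it Step 2. From winding numbers to the rank.}
The Jacobian $J$ of the family is holomorphic on each disc and vanishes
at the center. If its phase $J/\overline J$ is a continuous function on
the manifold, Step 1 gives $J=0$.

\medskip
\noindent{\it Step 3. Discontinuous phases.}
The phase can wind around isolated complex points of a surface. We
construct families for which this happens and the principle fails.

\section{Preliminary discussion}

\subsection{Description of the main problem}\label{S:problem}
Let $X\subset\C^N$ be a Stein manifold of dimension $n$, let $\Delta$ be
the unit disc, and let $M$ be a compact oriented $k$-manifold, possibly
with boundary. Put
$$\overline\Sigma=\overline\Delta\times M,\qquad b\Sigma=S^1\times M,
\qquad b_0\Sigma=\overline\Delta\times\partial M.$$
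A family of analytic discs is a mapping
$\Phi=\Phi(\zeta,t):\overline\Sigma\to X$, holomorphic in
$\zeta\in\Delta$. We write
$$Y=\Phi(\overline\Sigma),\quad Y_0=\Phi(b_0\Sigma),\quad
\Lambda=\Phi(b\Sigma),\quad\Lambda_0=\Phi(S^1\times\partial M).$$
When $\Lambda$ has dimension $d$, the family is called {\it regular} if
$\Phi|_{b\Sigma}$ has rank $d$ at all points lying over
$\Lambda\setminus\partial\Lambda$. The homological hypotheses are:

\medskip
\noindent{\bf Condition 1} (degeneracy). The homomorphism
$$\Phi_*:H_{k+1}(b\Sigma,S^1\times\partial M)\to
H_{k+1}(\Lambda,\Lambda_0)$$
is zero.

\smallskip
\noindent{\bf Condition 2} (nontriviality). The homomorphism
$$\Phi_*:H_k(\overline\Sigma,b_0\Sigma)\to H_k(Y,Y_0)$$
is not zero.

\medskip
Theorem 1 of \cite{A3} makes the following assertion.

\begin{StatementA}
Let $M$, $\Phi$ and $\Lambda$ be real-analytic, with $k\le n$ and
$d=\dim\Lambda\le n$. Let $\Phi$ be regular and
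$H_{k-2}(M,\partial M)=0$. Then Conditions 1 and 2 imply
$\rank_{\C}d\Phi<d$ on $\overline\Sigma$.
\end{StatementA}

Its geometric form, Theorem 2 of \cite{A3}, concludes that $\Lambda$ is
nowhere totally real, in each of the cases a) $k=d$ and b) $k=d-1$. The
homology coefficients are integers in \cite{A3} and real numbers in
\cite{A2}, \cite{A4}.

\subsection{Examples}
With integer coefficients, Statement A is refuted by an explicit
formula.

\begin{Example}\label{Ex:torsion}
Let $M=S^1\subset\C$, $\beta(\zeta)=(2\zeta-1)/(2-\zeta)$, and
$$\Phi(\zeta,t)=t\,\bigl(\zeta^2,\ \zeta\beta(\zeta),\
\beta(\zeta)^2\bigr)\in\C^3.$$
On $b\Sigma$ we have $\Phi=(u,uv,uv^2)$, where $u=t\zeta^2$ and
$v=(2-\overline\zeta)/(2-\zeta)$. The only critical points of $\arg v$
on $S^1$ are its two extrema, with values $\pm\pi/3$. Hence $\Phi$ is
regular and
$$\Lambda=\{(u,uv,uv^2):|u|=|v|=1,\ |\arg v|\le\pi/3\}$$
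is an annulus. In particular, Condition 1 holds.

The set $Y$ lies in the punctured cone
$\{z_1z_3=z_2^2\}\setminus\{0\}$. The mapping
$(x,y)\mapsto(x^2,xy,y^2)$ is a double covering of this cone by the
simply connected space $\C^2\setminus\{0\}$, so the cone has $H_1=\Z/2$.
The loop $\Phi(0,t)=(0,0,t/4)$ does not lift to a loop, and therefore
Condition 2 holds over $\Z$. Yet $\Lambda$ is totally real: it is a graph
over a part of the torus $|z_1|=|z_2|=1$, so $dz_1\wedge dz_2$ vanishes
on none of its tangent planes.
\end{Example}

This example exploits torsion and disappears with real coefficients.
Our main counterexample works for both choices of coefficients. It grows
out of the next observation.

\begin{Example}
On the circle $|z-c|=1$ we have $\overline z=\overline c+1/(z-c)$. Thus
$P(z)\overline z$ extends holomorphically from this circle whenever $c$
is a root of the polynomial $P$. So one nonholomorphic polynomial
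extends from circles whose centers form an arbitrarily fine finite net.
Theorem \ref{T:curves} replaces the net by a real-analytic family, at
the cost of changing the function and slightly bending the circles.
\end{Example}

\subsection{Comments on the results}
Both proofs in \cite{A3} study the zero set of the Jacobian $J$. Both
use the claim that its image is oriented consistently with
$\Phi(\{0\}\times M)$, and hence is not homologous to zero. This would
follow if $J^{-1}(0)$ were a cycle lying over $M$ with positive
multiplicity. But where the phase of $J$ is discontinuous, zeros can
enter and leave the disc through its boundary. The images of such
branches can cancel the class of $\Phi(\{0\}\times M)$. Our
counterexample is proved independently of this explanation.

The proof of the corrected theorem never examines the zero set. It needs
no stratifications, currents or intersection indices. Real analyticity,
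regularity, and the restrictions on $k$, $d$ and $H_{k-2}$ are not needed
either.

The Jacobian, its zero at the center, and the fact that $J/\overline J$
factors through $\Phi$ away from the zeros are Agranovsky's ideas
\cite{A2}, \cite{A3}. Lemma \ref{L:cup} is a cohomological form of a
boundary integral in the appendix of \cite{A3}. The winding number of
the phase is the Maslov index, and Lemma \ref{L:mean} is the classical
uniqueness theorem for the Riemann--Hilbert problem of index zero. In
the counterexample we use the reflection familiar from quadrature
domains \cite{AS}, and Faber polynomials \cite{Fa}. Perturbing attached
discs by the implicit function theorem is a standard method, see
\cite{Fo}. We know of no earlier counterexample to Statement A.

\subsection{Content of the article}
Section \ref{S:notions} defines the phase. The corrected principle is
stated in Section \ref{S:key} and applied to manifolds in Section
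\ref{S:CR}. In Section \ref{S:Morera} we state the theorem on planar
curves and deduce from it that Statement A is false. Sections
\ref{S:proof1} and \ref{S:proof3} contain the two main proofs, which are
independent of each other.

\section{Basic notions and notations}\label{S:notions}

From now on $M$ is connected, $\Phi\in C^1(\overline\Sigma)$, and
$\partial_\zeta\Phi\ne0$ on a dense subset of $b\Sigma$. The last
property holds for immersed discs, and for every real-analytic $\Phi$
which is not constant in $\zeta$, as is assumed in the proof in
\cite{A3}. We denote by $d$ the maximal real rank of $\Phi|_{b\Sigma}$.
For regular families, $d=\dim\Lambda$. Homology and cohomology are
singular, with {\it real} coefficients unless we say otherwise.

For $u\in\overline\Sigma$, let $L_u$ be the complex span of the image of
$d\Phi(u)$. Thus $\rank_{\C}d\Phi(u)=\dim_{\C}L_u$.

\begin{Definition}
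A holomorphic $d$-form $\eta$ on $X$ has a {\it continuous phase} if
there is a continuous function $\sigma:\Lambda\to S^1$ such that
\begin{equation}\label{E:phase}
\Phi^*\eta=(\sigma\circ\Phi)\,\overline{\Phi^*\eta}
\end{equation}
on all $d$-tuples of real vectors tangent to $b\Sigma$.
\end{Definition}

Suppose that $\Lambda$ is a $d$-dimensional manifold. Its $CR$-dimension
at $b$ is $c(b)=\dim_{\C}(T_b\Lambda\cap iT_b\Lambda)$. At the points
where $\eta|_{T_b\Lambda}\ne0$, put
$$\sigma_\eta(b)=\eta(e_1,\dots,e_d)\big/\,
\overline{\eta(e_1,\dots,e_d)},$$
where $e_1,\dots,e_d$ is a basis of $T_b\Lambda$. A change of basis
multiplies the numerator and the denominator by the same real number.
If $\sigma_\eta$ extends to a continuous function $\Lambda\to S^1$, then
(\ref{E:phase}) holds, since both sides vanish over the remaining
points.

\section{The key theorem. Corrected parametric argument principle}
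\label{S:key}

\begin{theorem}\label{T:key}
Let $\Phi$ satisfy Conditions 1 and 2. If a holomorphic $d$-form $\eta$
has a continuous phase, then $\Phi^*\eta=0$ on $\overline\Sigma$.

Consequently, $\rank_{\C}d\Phi<d$ on $\overline\Sigma$ if and only if
every holomorphic $d$-form on $X$ has a continuous phase.
\end{theorem}

Both corrections to Statement A are needed. By Example
\ref{Ex:torsion}, the first assertion fails with integer coefficients.
By Corollary \ref{C:false}, it fails without the hypothesis on the
phase.

\section{Lower bounds for $CR$-dimensions}\label{S:CR}

\begin{theorem}\label{T:CR}
Let $\Lambda$ be a $d$-dimensional $C^1$ submanifold of $X$, possibly
with boundary. Let $\Phi$ be regular and satisfy Conditions 1 and 2.
\begin{enumerate}
\item If $\eta$ is a holomorphic $d$-form and $\sigma_\eta$ extends to a
continuous function $\Lambda\to S^1$, then $\eta$ vanishes on all tangent
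spaces of $\Lambda$. If this is so for every $\eta$, then $\Lambda$ is
nowhere totally real.
\item Every holomorphic $d$-form vanishes on at least one tangent space
of $\Lambda$.
\item If $X=\C^d$, then $c(b)>0$ at some point. If in addition $\Lambda$
is a $CR$-manifold, then $c(b)>0$ at every point.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Theorem \ref{T:key} gives $\Phi^*\eta=0$. By regularity,
$\eta|_{T_b\Lambda}=0$ at interior points $b$, and by continuity at all
points. If this holds for all the forms
$dz_{j_1}\wedge\dots\wedge dz_{j_d}$, then a real basis of $T_b\Lambda$
is linearly dependent over $\C$, that is, $c(b)>0$.

(2) Otherwise $\sigma_\eta$ is defined and continuous on all of
$\Lambda$, which contradicts (1).

(3) Apply (2) to $dz_1\wedge\dots\wedge dz_d$. On a $CR$-manifold,
$c(b)$ is constant by definition.
\end{proof}

\section{Failure of the Morera theorem for general curves}
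\label{S:Morera}

Let $B=\{c\in\C:|c|\le2\}$.

\begin{theorem}\label{T:curves}
There is a holomorphic polynomial $P$ of degree at least $2$ with the
following property. For every $\delta>0$ there are an integer
$\ell\ge2$ and real-analytic functions $\varphi,F$ on
$\overline\Delta\times B$, holomorphic in $\zeta$, such that
$$\|\varphi(\zeta,c)-(c+\zeta)\|_{C^2(\overline\Delta\times B)}<\delta$$
and
$$F=f\circ\varphi\ \text{ on }S^1\times B,\qquad\text{where }
f(z)=(P(z)+\overline z)^\ell.$$
\end{theorem}

For small $\delta$ each $\varphi(\cdot,c)$ is an embedding of
$\overline\Delta$. The theorem then says that $f$ extends
holomorphically inside each Jordan curve $\gamma_c=\varphi(S^1,c)$.

\begin{Corollary}\label{C:false}
Let $\delta$ be small, let $M=B$ (case a) or $M=\partial B$ (case b),
and let $\Phi=(\varphi,F):\overline\Delta\times M\to\C^2$. Then $\Phi$
satisfies all the hypotheses of Statement A, with $d=n=2$, both over
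$\Z$ and over $\R$. The surface $\Lambda$ is totally real outside a
finite set, and $\rank_{\C}d\Phi=2$ at some points.
\end{Corollary}

\begin{proof}
The set $\Lambda$ is the graph of $f$ over
$\Omega=\varphi(S^1\times M)$, and the restrictions of $\Phi$ and
$\varphi$ to $b\Sigma$ have the same rank. In both cases
$H_{k-2}(M,\partial M)=0$.

\smallskip
{\it The case b), $k=1$.}
Write $c=2e^{i\tau}$ and $\zeta=e^{i(\tau+\alpha)}$, so that
$c+\zeta=e^{i\tau}(2+e^{i\alpha})$. Then $(\alpha,\arg(c+\zeta))$ are
global angular coordinates on the torus $b\Sigma$. For small $\delta$
the same is true of $(\alpha,\theta)$, where $\theta=\arg\varphi$. In
these real-analytic coordinates
$$\varphi=\rho(\alpha,\theta)e^{i\theta},$$
and $\rho$ is $C^2$-close to $|2+e^{i\alpha}|$. Hence
$\rho(\cdot,\theta)$ has exactly two critical points, a nondegenerate
minimum and a nondegenerate maximum. The critical values
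$\rho_-(\theta)<\rho_+(\theta)$ are real-analytic in $\theta$. So
$\Omega$ is the annulus
$$A=\{re^{i\theta}:\rho_-(\theta)\le r\le\rho_+(\theta)\},$$
and $\varphi|_{b\Sigma}$ has rank $2$ over its interior and rank $1$ over
its boundary. Thus $\Phi$ is regular.

Condition 1 holds because $H_2(A)=0$. Condition 2 holds because the
first coordinate does not vanish on $Y$, while $\varphi(0,c)$ winds once
around $0$ as $c$ runs over $\partial B$.

\smallskip
{\it The case a), $k=2$.}
Each $\varphi(\zeta,\cdot)$ has invertible differential. So
$\varphi|_{b\Sigma}$ has rank $2$ everywhere, and the boundary of the
compact set $\Omega\supset A$ lies in $A$. Each of the two components of
$\C\setminus A$ is therefore contained in $\Omega$ or disjoint from it.
We have $0\in\Omega$, since $\varphi(1,\cdot)$ winds once around $0$ on
$\partial B$. Hence $\Omega$ is the closed Jordan domain
$\{re^{i\theta}:0\le r\le\rho_+(\theta)\}$, and $\Phi$ is regular.

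Condition 1 holds because $H_3(\Omega,A)=0$. The first coordinate maps
$(Y,Y_0)$ to $(\C,\C\setminus\{0\})$, and it takes the class of
$\Phi(0,\cdot)$ to a generator of $H_2(\C,\C\setminus\{0\})$. This gives
Condition 2.

\smallskip
In both cases, the graph is totally real wherever
$$\partial f/\partial\overline z=\ell(P(z)+\overline z)^{\ell-1}\ne0.$$
Let $\overline P$ be the polynomial with the conjugate coefficients. If
$P(z)+\overline z=0$, then $z+\overline P(-P(z))=0$. This is a polynomial
equation of degree $(\deg P)^2$, so it has finitely many solutions. At
the points of $b\Sigma$ lying over all other interior points of
$\Omega$, we have $\rank_{\C}d\Phi=2$.
\end{proof}

The curves $\gamma_c$, $|c|=2$, form a regular real-analytic family, and
the closed domains bounded by $\gamma_2$ and $\gamma_{-2}$ are disjoint.
So, besides Theorems 1 and 2 of \cite{A3}, the example contradicts
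Theorem 7 and the strip-problem corollary of that article. It also
contradicts \cite[Theorem 1]{A2} and \cite[Theorem 5.1]{A4}. The numbers
refer to the arXiv versions.

\section{Proof of Theorem \ref{T:key}}\label{S:proof1}

\subsection{The winding number}

\begin{Lemma}\label{L:cup}
Under Conditions 1 and 2, for every continuous $\sigma:\Lambda\to S^1$
and every $t\in M$, the mapping $\sigma\circ\Phi(\cdot,t):S^1\to S^1$ has
degree zero.
\end{Lemma}

\begin{proof}
The degree $m$ does not depend on $t$, since $M$ is connected. Let
$e\in H^1(S^1)$ and $\mu\in H^k(M,\partial M)$ be the orientation
classes, and put $a=\sigma^*e\in H^1(\Lambda)$. By the K\"unneth formula,
on $b\Sigma$ we have
$$\Phi^*a=m\,(e\times1)+1\times a',\qquad a'\in H^1(M).$$
As $\overline\Delta$ is contractible, $H^k(\overline\Sigma,b_0\Sigma)$ is
spanned by $1\times\mu$. By Condition 2 there is $\omega\in H^k(Y,Y_0)$
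with $\Phi^*\omega=1\times\mu$. Restrict $\omega$ to
$(\Lambda,\Lambda_0)$. Since $a'\cup\mu\in H^{k+1}(M,\partial M)=0$,
Condition 1 gives
\[
0=\langle a\cup\omega,\Phi_*[b\Sigma]\rangle
=m\,\langle e\times\mu,[S^1\times M]\rangle=\pm m.\qedhere
\]
\end{proof}

\subsection{The mean value argument}

\begin{Lemma}\label{L:mean}
Let $J\in C(\overline\Delta)$ be holomorphic in $\Delta$, with $J(0)=0$.
Suppose that $J=\lambda\overline J$ on $S^1$, where $\lambda:S^1\to S^1$
is continuous and has degree zero. Then $J\equiv0$.
\end{Lemma}

\begin{proof}
Write $\lambda=e^{i\theta}$ with $\theta$ real and continuous. Choose a
holomorphic polynomial $h$ with $|\theta-\re h|<1$ on $S^1$. There
$J^2=e^{i\theta}|J|^2$, so the mean value theorem for $\re(J^2e^{-ih})$
reads
$$0=\int_{S^1}|J|^2\,e^{\im h}\cos(\theta-\re h)\,|d\zeta|.$$
The cosine is positive. Hence $J=0$ on $S^1$, and so in $\Delta$.
\end{proof}

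\subsection{End of the proof of Theorem \ref{T:key}}
Fix $t\in M$. For $v\in T_tM$, the derivative $\partial_v\Phi(\cdot,t)$
is continuous in $\overline\Delta$ and holomorphic in $\Delta$, because
the difference quotients converge uniformly. For
$v_1,\dots,v_{d-1}\in T_tM$, consider the Jacobian
$$J(\zeta)=\eta_{\Phi(\zeta,t)}\bigl(i\zeta\,\partial_\zeta\Phi,\
\partial_{v_1}\Phi,\dots,\partial_{v_{d-1}}\Phi\bigr).$$
It is holomorphic and $J(0)=0$. On $S^1$ the vector
$i\zeta\,\partial_\zeta\Phi$ is the angular derivative of $\Phi$, so
(\ref{E:phase}) gives $J=(\sigma\circ\Phi)\overline J$ there. By the two
lemmas, $J\equiv0$.

Thus the contraction of $\eta|_{L_u}$ with $\partial_\zeta\Phi(u)$ is
zero for all $u\in b\Sigma$. At such points $L_u$ is spanned over $\C$ by
$d\Phi(T_ub\Sigma)$, so $\dim L_u\le d$. On a space of dimension at most
$d$, a $d$-form whose contraction with a nonzero vector vanishes is
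itself zero. Hence $\eta|_{L_u}=0$ for a dense set of $u\in b\Sigma$, and
by continuity for all of them. The coefficients of $\Phi^*\eta$ are
holomorphic in $\zeta$, so $\Phi^*\eta=0$ on $\overline\Sigma$.

If all the forms $dz_{j_1}\wedge\dots\wedge dz_{j_d}$ have continuous
phases, it follows that $\dim L_u<d$ everywhere. Conversely, if
$\dim L_u<d$ everywhere, then (\ref{E:phase}) holds trivially with
$\sigma=1$. \qed

\section{Proof of Theorem \ref{T:curves}}\label{S:proof3}

A power $G^\ell$ extends holomorphically into a disc as soon as
$Q^{-1/\ell}G$ does, for some polynomial $Q$. We first allow an arbitrary
multiplier $q$ close to $1/\zeta$ in place of $Q^{-1/\ell}$. The circles
themselves solve this relaxed problem, and its linearization is
surjective. We then approximate $q$ by $Q^{-1/\ell}$ and correct the
error.

\subsection{The relaxed equation}
Let $W$ be the Sobolev space $H^1$ of the circle $|\zeta|=1/2$:
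$$w=\sum_{j\in\Z}w_j\zeta^j,\qquad
\|w\|^2=\sum_j(1+j^2)\,4^{-j}|w_j|^2<\infty.$$
It is a Hilbert space of continuous functions, and multiplication in it
is continuous. Let $W_0$ and $W_-$ be the closed subspaces spanned by
$\zeta^j$ with $j\le0$ and with $j<0$, respectively. Their elements are
holomorphic in $|\zeta|>1/2$. Let $\Pi:W\to W_-$ be the orthogonal
projection. Then $\Pi w=0$ means that $w$ extends holomorphically to
$|\zeta|<1/2$.

For $s\in W_0$ put $s^*(\zeta)=\overline{s(1/\overline\zeta)}$. This
function is holomorphic in $|\zeta|<2$, and $s=\overline{s^*}$ on $S^1$.
The $\R$-linear operator $s\mapsto s^*$ from $W_0$ to $W$ is compact,
since $\|\zeta^j\|/\|\zeta^{-j}\|=4^{-j}$. For a polynomial $P$, to be
chosen below, put
$$G(s)=P(s^*)+s\in W.$$
This function is holomorphic in $1/2<|\zeta|<2$ and continuous up to the
inner circle, and
\begin{equation}\label{E:G}
G(s)=P(s^*)+\overline{s^*}\quad\text{on }S^1.
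\end{equation}

Let $V$ be the space defined like $W_-$, but for the circle
$|\zeta|=1/10$. It embeds continuously in $W_-$. Our multipliers belong
to the open convex set
$$U=\Bigl\{q\in V:\ \sup_{|\zeta|\ge1/10}|\zeta q(\zeta)-1|<1/4\Bigr\}.$$
The relaxed equation is $E(s,q)=0$, where
$$E:W_0\times V\to W_-,\qquad E(s,q)=\Pi\bigl(q\,G(s)\bigr).$$
This is a continuous polynomial mapping of real Hilbert spaces. The unit
circle with center $c$ corresponds to $s_c=\overline c+1/\zeta$, for
which
$$s_c^*=c+\zeta,\qquad G(s_c)=P(c+\zeta)+\overline c+1/\zeta.$$

\begin{Lemma}\label{L:circles}
There are a polynomial $P$ of degree at least $2$ and a smooth mapping
$c\mapsto q_c\in U$, defined near $B$, such that $E(s_c,q_c)=0$ and the
differential $DE(s_c,q_c)$ is surjective.
\end{Lemma}

\begin{proof}
Take a polynomial $P_0$ with simple roots, at least three of which lie
in each disc $|z-c_0|<1/100$, $c_0\in B$. Two of these differ from $c_0$.
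By the implicit function theorem, for $(c,\varepsilon)$ near $(c_0,0)$
the function
$$P_0(c+\zeta)+\varepsilon(\overline c+1/\zeta)$$
has two distinct zeros $x_1,x_2$ in $0<|\zeta|<1/100$, depending smoothly
on $c$. Cover $B$ by finitely many of the resulting neighborhoods, choose
one $\varepsilon>0$ which suits all of them, and put $P=P_0/\varepsilon$.

In each neighborhood, $x_1$ and $x_2$ are zeros of $G(s_c)$. Put
$$q=\frac{\zeta}{(\zeta-x_1)(\zeta-x_2)}.$$
Then $qG(s_c)$ is a polynomial in $\zeta$, so $E(s_c,q)=0$. Also
$q\in U$, because $|\zeta q-1|\le(9/10)^{-2}-1<1/4$ for $|\zeta|\ge1/10$.
Since $E$ is linear in $q$ and $U$ is convex, a partition of unity in $c$
glues these local solutions into a smooth solution $q_c\in U$.

The differential at $(s_c,q_c)$ is
$$(\dot s,\dot q)\longmapsto q_c\dot s
+\Pi\bigl(q_cP'(c+\zeta)\,\dot s^*\bigr)
+\Pi\bigl(\dot q\,G(s_c)\bigr).$$
The first term is an isomorphism $W_0\to W_-$, because $\zeta q_c$ is
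invertible in the algebra $W_0$. The second term is compact. So the range
of the differential contains a closed subspace of finite codimension,
and is therefore closed.

The third term is $\C$-linear in $\dot q$. It takes $1/(\zeta-x_1)$ to
$-1/(x_1\zeta)$. For $j\ge1$ it takes $\zeta^{-j}$ to $\zeta^{-j-1}$ plus
a linear combination of $\zeta^{-1},\dots,\zeta^{-j}$. By induction, the
range contains all polynomials in $1/\zeta$ without constant term. Being
closed and dense, it equals $W_-$.
\end{proof}

\subsection{Approximation of the multipliers}

\begin{Lemma}\label{L:Faber}
There are holomorphic mappings $T_\ell:U\to W$, $\ell=1,2,\dots$, such
that $(T_\ell q)^{-\ell}$ is a polynomial in $\zeta$ for each $q\in U$,
and
$$\sup_{q\in U}\|T_\ell q-q\|_W\to0\quad\text{as }\ell\to\infty.$$
\end{Lemma}

\begin{proof}
Let $Q$ be the polynomial part of the Laurent series of $q^{-\ell}$ at
infinity. It depends holomorphically on $q$, and
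$$q(\zeta)^{-\ell}-Q(\zeta)=\frac1{2\pi i}\int_{|\xi|=1/10}
\frac{q(\xi)^{-\ell}}{\zeta-\xi}\,d\xi,\qquad|\zeta|>1/10.$$
By the definition of $U$, we have $|q(\xi)|\ge15/2$ for $|\xi|=1/10$, and
$|q(\zeta)|\le5$ for $|\zeta|\ge1/4$. So for $|\zeta|\ge1/4$,
$$|1-q^\ell Q|\le5^\ell\cdot\frac{1/10}{1/4-1/10}\cdot
\Bigl(\frac2{15}\Bigr)^\ell=\Bigl(\frac23\Bigr)^{\ell+1}.$$
Define $T_\ell q=q\,(q^\ell Q)^{-1/\ell}$, taking the root by the
binomial series. Then $(T_\ell q)^{-\ell}=Q$. In the supremum norm on
$|\zeta|\ge1/4$, the function $T_\ell q$ depends holomorphically on $q$,
and $T_\ell q-q\to0$ uniformly in $q\in U$. By Cauchy's estimates, this
norm dominates the norm of $W$ on holomorphic functions.
\end{proof}

\subsection{End of the proof of Theorem \ref{T:curves}}
Define real-analytic mappings on $W_0\times U$ by
$$E_\ell(s,q)=\Pi\bigl((T_\ell q)\,G(s)\bigr).$$
By Lemma \ref{L:Faber} and Cauchy's estimates in the variable $q$, we have
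$E_\ell\to E$ together with derivatives of every order. The convergence
is uniform on bounded sets on which $q$ stays at a positive distance from
$V\setminus U$.

Put $u(c)=(s_c,q_c)$ and $D_c=DE(u(c))$. As $D_c$ is a surjection of real
Hilbert spaces, it has the right inverse
$R(c)=D_c^{\,t}(D_cD_c^{\,t})^{-1}$, where $D_c^{\,t}$ is the adjoint.
Both $u$ and $R$ are smooth near $B$. Choose polynomials $u_\ell$ and
$R_\ell$ in $\re c,\im c$, with vector and operator coefficients
respectively, which converge to $u$ and $R$ in $C^2(B)$. This is the
Weierstrass theorem, whose proof by convolution applies to functions with
values in a Banach space.

For $c\in B$ and $y\in W_-$ with $\|y\|\le r$, put
$$\Psi(c,y)=E\bigl(u(c)+R(c)y\bigr),\qquad
\Psi_\ell(c,y)=E_\ell\bigl(u_\ell(c)+R_\ell(c)y\bigr).$$
We have $\Psi(c,0)=0$ and $\partial_y\Psi(c,0)=I$. Fix $r>0$ so small
that $\|\partial_y\Psi-I\|\le1/4$ and that the second component of
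$u(c)+R(c)y$ stays at a positive distance from $V\setminus U$. Then
$\Psi_\ell$ is defined and real-analytic for large $\ell$, and
$\Psi_\ell\to\Psi$ uniformly, together with derivatives of order at most
two.

Hence, for large $\ell$, the mapping $y\mapsto y-\Psi_\ell(c,y)$ takes
the ball $\|y\|\le r$ into itself and has Lipschitz constant at most
$1/2$. Its unique fixed point $y_\ell(c)$ satisfies
$$\Psi_\ell(c,y_\ell(c))=0,\qquad
\|y_\ell(c)\|\le2\|\Psi_\ell(c,0)\|\to0$$
uniformly in $c$. By the analytic implicit function theorem in Banach
spaces \cite[Chapter 4]{BT}, near a zero at which the $y$-derivative is
invertible, the zeros of a real-analytic mapping form the graph of a
real-analytic function. So $y_\ell$ is real-analytic on $B$.

Differentiate the identity $\Psi_\ell(c,y_\ell(c))=0$ once, and then
twice. Along the graph of $y_\ell$ we have
$\|(\partial_y\Psi_\ell)^{-1}\|\le2$, and the second derivatives of
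$\Psi_\ell$ are uniformly bounded. Moreover, $\partial_c\Psi_\ell$ and
$\partial_c^2\Psi_\ell$ tend to zero there, because $\Psi(c,0)\equiv0$.
It follows that $y_\ell\to0$ in $C^2(B)$.

We have obtained real-analytic solutions
$$(\tilde s_c,\tilde q_c)=u_\ell(c)+R_\ell(c)y_\ell(c)$$
of the equation $E_\ell=0$, and they tend to $(s_c,q_c)$ in $C^2(B)$. Put
$\varphi(\zeta,c)=\tilde s_c^{\,*}(\zeta)$. This function is
real-analytic on $\{|\zeta|<2\}\times B$ and holomorphic in $\zeta$. For
large $\ell$ it is within $\delta$ of $c+\zeta$ in
$C^2(\overline\Delta\times B)$.

The equation $E_\ell=0$ says that
$H_c=(T_\ell\tilde q_c)\,G(\tilde s_c)$ extends holomorphically to
$|\zeta|<1/2$. With the polynomial $Q_c=(T_\ell\tilde q_c)^{-\ell}$ we
have
$$G(\tilde s_c)^\ell=Q_cH_c^\ell\quad\text{on }|\zeta|=1/2.$$
The left side is holomorphic in $1/2<|\zeta|<2$, the right side is
holomorphic in $|\zeta|<1/2$, and both are continuous up to the common
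circle. By Morera's theorem they define one holomorphic function
$F(\cdot,c)$ in $|\zeta|<2$. Cauchy's formula over $|\zeta|=3/2$ shows
that $F$ is real-analytic on $\overline\Delta\times B$. Finally,
(\ref{E:G}) gives $F=(P(\varphi)+\overline\varphi)^\ell$ on
$S^1\times B$. \qed

\section{Concluding remarks}

For $d$-manifolds in $\C^d$, Conditions 1 and 2 guarantee a complex
tangent at some point (Theorem \ref{T:CR}). For $d=2$ there may be only
finitely many such points (Corollary \ref{C:false}). When $d<n$, Theorem
\ref{T:CR} gives a zero of each holomorphic $d$-form separately. We have
not decided whether these forms must have a common zero, that is, whether
$\Lambda$ must have a complex tangent.

The curves $\gamma_c$ are not prescribed in advance, so Theorem
\ref{T:curves} is consistent with the results on circles and translates
in \cite{AG}, \cite{E}, \cite{T1}, \cite{T2}, \cite{G}. It shows that the
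test by circles is unstable under $C^2$-small real-analytic perturbations
of the family. It says nothing against the Globevnik--Stout conjecture on
tangent complex lines, although Statement A can no longer be used to
prove it.

\end{document}
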